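\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bM}{{\mathbb M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An effaceability criterion for unbounded derived DG functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be an exact category and $\cB$ an abelian category, linear over a commutative ring. We give a necessary and sufficient condition for a DG quasi-functor $D^\star_{dg}(\cA)\to D^\star_{dg}(\cB)$ to be a right derived DG functor. The derived categories may be bounded, half-bounded or unbounded, and nothing is assumed about flatness, direct limits, injective objects or cohomological dimension. The condition is a form of effaceability, and the result contains both of Vologodsky's characterizations of derived DG functors. We also show that his statement for $D^+$ becomes false if its hypotheses are simply deleted: the derived functor need not exist, and the quasi-functor need not be determined by its $H^0$.
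\end{abstract}

\maketitle

\section{Main results}

Grothendieck \cite{g} showed that a cohomological $\delta$-functor $T^*$ which vanishes in negative degrees and is effaceable in positive degrees is determined by $T^0$. Vologodsky \cite{v} lifted this to derived categories. He proved that a DG quasi-functor $\cF$ whose cohomology functors $H^i\cF:\cA\to\cB$ have these two properties is the right derived DG functor of $H^0\cF$, in two situations. In the first (\cite{v}, Th.~1), $\cF$ acts between bounded derived categories, and $\cA$ is an idempotent complete exact category whose $\Hom$ modules are flat over the ground ring; he expected the flatness to be superfluous. In the second (\cite{v}, Th.~2), $\cF$ acts between bounded below derived categories and preserves $D^{\geq0}$, the ground ring is a field, and $\cA$, $\cB$ are abelian categories with exact countable direct limits.

We characterize derived DG functors with none of these hypotheses, and for all four kinds of derived category. Grothendieck's condition has to be changed in two ways. The higher cohomology must be effaced all at once, as an object of the derived category. In the unbounded case it must be effaced on complexes in non-positive degrees, and not only on objects of $\cA$.

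Throughout, $k$ is a commutative ring, $\cA$ is a $k$-linear exact category, $\cB$ is a $k$-linear abelian category, and $\star\in\{b,+,-,\emptyset\}$. We write $D^\star_{dg}(\cA)$ for the DG quotient of the DG category of complexes $C^\star_{dg}(\cA)$ by the acyclic ones, and $\cT(\cC,\cC')$ for the category of DG quasi-functors (\cite{dri}, \S16). The right derived DG quasi-functor $RF$ of a $k$-linear functor $F:\cA\to\cB$ is understood as in \cite{v} and (\cite{dri}, \S5). If it exists, it satisfies Deligne's formula
$$\Hom(U,RF(X))=\colim_{X\to Y}\Hom(U,F(Y)),$$
where $X\to Y$ runs over quasi-isomorphisms.

Let $D^{\leq0}(\cA)\subset D(\cA)$ consist of the objects isomorphic to a complex concentrated in degrees $\leq0$. Put
$$\cA_\star=\cA\quad\text{for }\star\in\{b,+,-\},\qquad\qquad \cA_\emptyset=D^{\leq0}(\cA).$$
Call a morphism $X\to X'$ in $D(\cA)$ an {\it enlargement} if its cone is isomorphic to an object of $\cA$. If $X$ is in $\cA_\star$ then so is $X'$, up to isomorphism, and the enlargements of an object of $\cA$ are just its admissible monomorphisms. An additive functor on $\cA_\star$ is {\it effaceable} if every object has an enlargement which the functor sends to $0$. On $\cA$ this is the usual notion.

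A quasi-functor $\cF:D^\star_{dg}(\cA)\to D^\star_{dg}(\cB)$ is {\it left $t$-exact} if it sends complexes concentrated in degrees $\geq0$ to $D^{\geq0}(\cB)$. For $\star\neq\emptyset$ this only says that $H^i\cF$ vanishes on $\cA$ for $i<0$ (Lemma \ref{bdd}). Our condition is the following.

\medskip
(E) $\cF$ is left $t$-exact, and the functor $\tau_{>0}\cF:\cA_\star\to D(\cB)$ is effaceable.

\begin{Th}\label{main}
Let $\star\in\{b,+,-,\emptyset\}$ and $\cT=\cT(D^\star_{dg}(\cA),D^\star_{dg}(\cB))$.
\begin{enumerate}
\item Suppose that $\cF\in\cT$ has property (E). Then $F=H^0\cF:\cA\to\cB$ is left exact, $RF\in\cT$ exists, and exactly one isomorphism $RF\simeq\cF$ induces the identity of $F$. Conversely, whenever a left exact $k$-linear functor has a right derived DG quasi-functor in $\cT$, the latter has property (E).
\item If $\cF\in\cT$ has property (E) and $\cG\in\cT$ is left $t$-exact, then
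$$\Hom_\cT(\cF,\cG[i])=0\ \ (i<0),\qquad \Hom_\cT(\cF,\cG)=\Hom_{Fct(\cA,\cB)}(H^0\cF,H^0\cG).$$
\end{enumerate}
\end{Th}

Property (E) implies its degreewise version:

\medskip
(P) $\cF$ is left $t$-exact, and $H^i\cF:\cA_\star\to\cB$ is effaceable for each $i>0$.
\medskip

\noindent For $\star=b$ and $\star=+$ this is the condition used in \cite{v}. It is often sufficient.

\begin{Th}\label{coh}
Property (P) is equivalent to (E) in each of the following cases:
\begin{enumerate}
\item $\star=b$ or $\star=-$;
\item $\cA$ and $\cB$ have countable direct sums and these are exact;
\item $\star=+$ and $\cA$ has enough injectives, or $\star=\emptyset$ and $\cA$ is a Grothendieck category.
\end{enumerate}
Moreover, let $\star=\emptyset$ and suppose that $\cF$ carries $D^+(\cA)$ to $D^+(\cB)$ and $D^-(\cA)$ to $D^-(\cB)$. Then (E) holds as soon as $H^i\cF:\cA\to\cB$ is zero for $i<0$ and effaceable for $i>0$.
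\end{Th}

Case (1) with $\star=b$ gives (\cite{v}, Th.~1) without flatness or idempotent completeness. Case (2) with $\star=+$ contains (\cite{v}, Th.~2). In general, however, (E) cannot be replaced by (P).

\begin{Th}\label{counter}
Over every field $k$ there is a $\Hom$-finite abelian category $\cA$, all of whose objects have finite length, such that $\cT(D^+_{dg}(\cA),D^+_{dg}(\cA))$ contains
\begin{enumerate}
\item a quasi-functor $\cF$ with property (P) for which $H^0\cF$ has no right derived DG quasi-functor;
\item two non-isomorphic quasi-functors with property (P) and isomorphic $H^0$.
\end{enumerate}
An example as in (1) also exists with target $D^+_{dg}(Mod(k))$.
\end{Th}

The last assertion shows that the hypothesis on $\cA$ in Theorem \ref{coh}(2) cannot be dropped. We do not know whether the hypothesis on $\cB$ can.

\begin{rem}
For $\star=\emptyset$ neither half of (E) can be tested on $\cA$ alone. Let $k$ be a field and $\cA=\cB=Mod(k)$. The DG functor
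$$X\mapsto\prod_{n\geq0}X[-n]\Big/\bigoplus_{n\geq0}X[-n]$$
preserves acyclicity and annihilates $D^+$, but does not annihilate $\bigoplus_{n\geq0}k[n]$. So it is left $t$-exact and zero on $\cA$, yet it is not the derived functor of $0$. With $[n]$ in place of $[-n]$ one gets a nonzero quasi-functor which annihilates $D^-$.
\end{rem}

\begin{rem}
The bounded case of Theorem \ref{main} is the easy one. It is closely related to the universal property of the bounded derived $\infty$-category (\cite{bckw}, \cite{kl}). When $\cA$ has enough injectives, the case $\star=+$ is close to the dual of Lurie's theorem (\cite{l}, Th.~1.3.3.2), and to Genovese's reconstruction of DG lifts from their values on injective objects \cite{ge2}. Stefanich \cite{s} gives a universal property of $D^{\leq0}(\cA)$, for any abelian $\cA$, with respect to regular functors. We know of no earlier criterion which covers functors of infinite cohomological dimension on unbounded derived categories.
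\end{rem}

\begin{rem}
Vologodsky asked whether his result holds for triangulated functors. It does not. Hu, Xi and Zhang \cite{hxz} found non-standard derived equivalences. By (\cite{cy}, Prop.~5.8), these yield triangulated autoequivalences of $D^b(\cA)$ which are the identity on $\cA$ but are not isomorphic to the identity triangulated functor.
\end{rem}

\begin{rem}
Apply Lemma \ref{res} below to $Id$ and $Id[i]$. It shows that, for every abelian $\cA$, the Hochschild cohomology algebra $\bigoplus_i\Hom(Id,Id[i])$ of $D^\star_{dg}(\cA)$ is independent of $\star$. For $\star=b,+$ this is part of (\cite{v}, Th.~3), under the hypotheses made there.
\end{rem}

Like \cite{v}, we regard quasi-functors as bimodules and use co-induction. We use no sheaves, however, and we approximate a complex by its stupid truncations instead of its canonical ones. The only infinite sums that then arise in the proof of Theorem \ref{main} are finite in each degree. Such sums are products or coproducts in every derived category (\cite{cns}, \S1.2; see also \cite{os}). The main step for unbounded complexes is Lemma \ref{key}: Deligne's ind-object $RF(X)$ treats these coproducts as a representable object would, whether or not it is representable.

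\medskip
{\bf Notation.} Categories are small with respect to a suitable universe, so Grothendieck categories are allowed. We write $C^\star(\cA)$ for complexes, $K^\star(\cA)$ for their homotopy category, and $C^{\geq n}$, $C^{\leq n}$ for complexes whose terms vanish outside the indicated range. Stupid and canonical truncations are denoted by $\sigma$ and $\tau$. The derived category of right DG modules over $\cC$ is $\bD(\cC)$. A quasi-functor and the functor it induces on homotopy categories are denoted by the same letter. $Fct(\cA,\cB)$ is the category of $k$-linear functors. A functor is left exact if it takes each admissible sequence $A\to A'\to A''$ to an exact sequence $0\to FA\to FA'\to FA''$.

\section{Proofs}

{\bf Proof of theorem \ref{main}.} We begin with complexes over $\cA$; see \cite{n} and (\cite{bu}, \S10) for the standard facts. A complex $N$ is acyclic if it is spliced from admissible short exact sequences $Z^i\to N^i\to Z^{i+1}$. It then has an acyclic subcomplex $\tau_{\leq n}N\in C^{\leq n}$ and an acyclic quotient $\tau_{\geq n}N\in C^{\geq n}$. It follows that $D^\star(\cA)$ is a full subcategory of $D(\cA)$. Termwise admissible short exact sequences of complexes give distinguished triangles, and $\cA$ is closed under extensions in $D(\cA)$.

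A quasi-isomorphism is a chain map which is invertible in $D(\cA)$. We say that a quasi-isomorphism $X\to Y'$ {\it refines} $X\to Y$ if it factors through it in $K^\star(\cA)$. For a chain map $N\to X$ with $N$ acyclic we put $X_N=\cone(N\to X)$.

\begin{lm}\label{ref}
Let $s:X\to Y$ be a quasi-isomorphism in $K^\star(\cA)$.
\begin{enumerate}
\item $s$ is refined by $X\to X_N$ for some acyclic $N\in C^\star(\cA)$.
\item If $X\in C^{\geq0}$, then $s$ is refined by a termwise admissible monomorphism $X\to Y'$ with acyclic cokernel, where $Y'\in C^{\geq0}\cap C^\star$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) follows by writing $s^{-1}$ as a fraction in the Verdier quotient. In (2), the map $N\to X$ factors through $\tau_{\geq0}N$, so we may assume $N\in C^{\geq0}$. Then $X_N$ begins in degree $-1$ with the admissible monomorphism $N^0\to X^0\oplus N^1$. Replace these two terms by the cokernel, placed in degree $0$. The resulting complex $Y'$ contains $X$, with quotient $Z^2\to N^2\to N^3\to\cdots$.
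\end{proof}

By the dual of (2), a morphism $A[-1]\to X$ with $A\in\cA$ is represented by a chain map $P[-1]\to X$ with $P\in C^{\leq0}$. Hence $D^{\leq0}(\cA)$ is stable under enlargements, as claimed in \S1. Enlargements are stable under composition by the octahedral axiom.

The next lemma is essentially in (\cite{cns}, \S1.2). We include the short proof.

\begin{lm}\label{sums}
Let $U_n\in C^{\geq a_n}(\cB)$, $n\geq0$, where $a_n\to+\infty$. The termwise direct sum $P=\bigoplus U_n$ is the product of the $U_n$ in $D(\cB)$. For any morphisms $U_{n+1}\to U_n$ in $D(\cB)$, the endomorphism $1-\mathrm{shift}$ of $P$ is invertible. In particular
$$\varprojlim\Hom(W,U_n)=\varprojlim{}^1\Hom(W,U_n)=0\qquad\text{for all }W\in D(\cB).$$
Dually, if $U_n\in C^{\leq a_n}(\cB)$ with $a_n\to-\infty$, then $\bigoplus U_n$ is the coproduct in $D(\cB)$, and $1-\mathrm{shift}$ is invertible for any morphisms $U_n\to U_{n+1}$.
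\end{lm}

\begin{proof}
The sum is finite in each degree, so it is the product in $K(\cB)$. Any morphisms $W\to U_n$ in $D(\cB)$ are represented by fractions $W\to U_n'\leftarrow U_n$ with $U_n'\in C^{\geq a_n}$. These assemble to a morphism $W\to P$.

A chain map from an acyclic complex $N$ to $P$ factors through $\bigoplus\tau_{\geq a_n}N$. So, by Lemma \ref{ref}(1), every morphism $W\to P$ is represented by a chain map $W\to\bigoplus U_n'$, with quasi-isomorphisms $U_n\to U_n'\in C^{\geq a_n-1}$. Suppose that all its components vanish in $D(\cB)$. Each then factors up to homotopy through an acyclic complex, which we may truncate to lie in $C^{\geq a_n-1}$. The map factors through the sum of these complexes, and so it is $0$ in $D(\cB)$. Thus $P$ is the product.

Finally, $H^i(P)=\bigoplus H^i(U_n)$ is a finite sum, on which the shift is nilpotent.
\end{proof}

Call a triangulated functor $\Phi:K^\star(\cA)\to D(\cB)$ {\it left bounded} if it maps $C^{\geq0}\cap C^\star$ into $D^{\geq-c}(\cB)$ for some $c$. Define {\it right bounded} functors dually.

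\begin{lm}\label{bdd}
If $\Phi$ maps the bounded below complexes in $C^\star(\cA)$ to $D^+(\cB)$ and $\star\in\{+,\emptyset\}$, then $\Phi$ is left bounded. If, for any $\star$, it maps these complexes to $D^+(\cB)$ and maps $\cA$ to $D^{\geq0}(\cB)$, then it maps $C^{\geq0}\cap C^\star$ to $D^{\geq0}(\cB)$. The dual statements hold as well.
\end{lm}

\begin{proof}
Suppose there are $X_n\in C^{\geq0}$ with $\Phi(X_n)\notin D^{\geq-2n}$. The sum $X=\bigoplus X_n[-n]$ is finite in each degree, and $\Phi(X)$ has every $\Phi(X_n)[-n]$ as a direct summand. So $\Phi(X)\notin D^+(\cB)$, a contradiction. The second assertion holds for bounded complexes by induction on the length. For the remaining ones, use the first assertion and the triangle $\sigma_{\geq c}X\to X\to\sigma_{<c}X$.
\end{proof}

We now recall what we need about quasi-functors. Fix a homotopically flat DG category $\cD$ quasi-equivalent to $D_{dg}(\cB)$. For any DG category $\cC$, flat or not, $\cC^o\otimes_k\cD$ is then the derived tensor product. Put $\bM(\cC)=\bD(\cC^o\otimes_k\cD)$. An object $\cM$ of this category gives a functor $Ho\,\cC\to\bD(\cD)$. The category $\cT(\cC):=\cT(\cC,D_{dg}(\cB))$ is the full triangulated subcategory of those $\cM$ whose values lie in $D(\cB)\subset\bD(\cD)$ (\cite{dri}, \S16). Quasi-functors to $D^\star_{dg}(\cB)$ form a full subcategory of $\cT(\cC)$. Since $\cD$ is flat, derived induction and co-induction in the variable $\cC$ can be computed for each object of $\cD$ separately.

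By (\cite{dri}, 1.6.2, 1.6.3), restriction identifies $\bM(D^\star_{dg}(\cA))$ with the full subcategory of $\bM(C^\star_{dg}(\cA))$ formed by the modules which vanish on acyclic complexes. The inclusion has a left adjoint $R$, the derived induction, and
\begin{equation}\label{deligne}
\Hom(U,R\cM(X))=\colim_{X\to Y}\Hom(U,\cM(Y)),\qquad U\in D(\cB).
\end{equation}
The colimit is over the filtered category of quasi-isomorphisms in $K^\star(\cA)$ (\cite{dri}, \S5; \cite{v}, \S2).

A $k$-linear functor $F:\cA\to\cB$, applied termwise, defines an object of $\cT(C^\star_{dg}(\cA))$, again denoted by $F$. A quasi-functor $\cF\in\cT$ with a morphism $\eta:F\to\cF$ is the right derived DG quasi-functor of $F$ if the induced map $RF\to\cF$ is invertible. Put $\Delta=\cone(\eta)$; the condition says that $R\Delta=0$. By (\ref{deligne}), it is equivalent to the following:
\begin{equation}\label{crit}
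\text{every }X\in C^\star(\cA)\text{ has a quasi-isomorphism }s:X\to Y\text{ with }\Delta(s)=0.
\end{equation}
To get (\ref{crit}) one only needs the test objects $U=\Delta(X)\in D^\star(\cB)$. So it does not matter whether $U$ ranges over $D(\cB)$, as here, or over $D^\star(\cB)$, as in \cite{v}.

\begin{lm}\label{res}
Let $\cM,\cN\in\cT(C^\star_{dg}(\cA))$. Assume that $\cN$ is left bounded if $\star\in\{+,\emptyset\}$, and that $\cM$ is right bounded if $\star\in\{-,\emptyset\}$. Then restriction is a bijection
$$\Hom(\cM,\cN)\longrightarrow\Hom_{\cT(\cA)}(\cM|_\cA,\cN|_\cA).$$
\end{lm}

\begin{proof}
For $\star=b$ this holds because $C^b_{dg}(\cA)$ is the pretriangulated hull of $\cA$.

Let $j:\cC_0\to\cC$ be one of the inclusions $C^b_{dg}(\cA)\subset C^+_{dg}(\cA)$ and $C^-_{dg}(\cA)\subset C_{dg}(\cA)$. Let $j_*$ be the restriction and $j^!$ its right adjoint (\cite{dri}, \S14.12). We claim that $\cN\to j^!j_*\cN$ is invertible for left bounded $\cN$.

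For $X\in\cC$ and $U\in\cD$, the complex $(j^!j_*\cN)(X)(U)$ is the derived $\Hom$ from $\Hom_\cC(X,-)$ to $\cN(-)(U)$, both viewed as DG functors on $\cC_0$. Objects of $\cC_0$ are bounded above. Hence the first functor is the increasing union of the representable functors $\Hom_{\cC_0}(\sigma_{\leq n}X,-)$, and
$$(j^!j_*\cN)(X)(U)=\holim_n\,\cN(\sigma_{\leq n}X)(U).$$
The fibre of the map from $\cN(X)(U)$ to this complex is $\holim_n\cN(\sigma_{>n}X)(U)$. It is acyclic by Lemma \ref{sums}, since $\cN(\sigma_{>n}X)\in D^{>n-c}(\cB)$. This proves the claim.

By adjunction, $\Hom(\cM,\cN)=\Hom(j_*\cM,j_*\cN)$. This settles the case $\star=+$ and reduces $\star=\emptyset$ to $\star=-$. The case $\star=-$ is the case $\star=+$ for $\cA^o$ and $\cB^o$, with the roles of $\cM$ and $\cN$ exchanged. Here we use the equivalence $\cT(\cC,\cC')^o\simeq\cT(\cC^o,\cC'^o)$, which holds because $\cT$ is the homotopy category of the internal $\Hom$ of DG categories (\cite{t}, \S6).
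\end{proof}

The following is an argument of a familiar type ({\it cf.} \cite{ge1}).

\begin{lm}\label{zero}
Let $\cM,\cN\in\cT(\cA)$ take values in $D^{\leq0}(\cB)$ and $D^{\geq0}(\cB)$ respectively. Then $\Hom(\cM,\cN[i])=0$ for $i<0$, and $\Hom(\cM,\cN)=\Hom_{Fct(\cA,\cB)}(H^0\cM,H^0\cN)$.
\end{lm}

\begin{proof}
Choose a semi-free resolution $\tilde\cA\to\cA$ with the same objects and with morphisms in degrees $\leq0$. Represent $\cM$ by a semi-free module over $\tilde\cA^o\otimes_k\cD$, and put $W(A,A')=\Hom_\cD(\cM(A),\cN(A'))$. This $\tilde\cA$-bimodule has cohomology $\Hom_{D(\cB)}(\cM(A),\cN(A')[i])$, which is $0$ for $i<0$ and equals $\Hom_\cB(H^0\cM(A),H^0\cN(A'))$ for $i=0$. The bar resolution gives
$$\Hom(\cM,\cN[i])=\Hom_{\bD(\tilde\cA^o\otimes_k\tilde\cA)}(\tilde\cA,W[i]).$$
The DG category $\tilde\cA^o\otimes_k\tilde\cA$ lives in degrees $\leq0$, so its derived category has the standard $t$-structure, whose heart consists of $\cA$-bimodules. The right side is therefore $0$ for $i<0$. For $i=0$ it is the group of bimodule maps $\cA\to H^0W$, that is, of natural transformations $H^0\cM\to H^0\cN$.
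\end{proof}

The termwise functor $F$ is right bounded. So for every left $t$-exact $\cG\in\cT$ the last two lemmas give, in $\cT(C^\star_{dg}(\cA))$,
\begin{equation}\label{adj}
\Hom(F,\cG[i])=0\ \ (i<0),\qquad\Hom(F,\cG)=\Hom_{Fct(\cA,\cB)}(F,H^0\cG).
\end{equation}

Now let $\cF\in\cT$ be left $t$-exact. The functor $F=H^0\cF$ is left exact by the long exact cohomology sequence. Let $\eta:F\to\cF$ correspond to $Id_F$ under (\ref{adj}), and let $\Delta$ be its cone. Then $\Delta$ maps $C^{\geq n}\cap C^\star$ to $D^{\geq n-1}(\cB)$. The long exact sequence of $F\to\cF\to\Delta$ gives natural isomorphisms
\begin{equation}\label{delta}
\tau_{>n}\cF(X)\simeq\tau_{>n}\Delta(X)\ \ (X\in C^{\leq n}),\qquad\tau_{>0}\cF(A)\simeq\Delta(A)\ \ (A\in\cA).
\end{equation}
We shall prove that (E) implies $R\Delta=0$, first on bounded below complexes.

\begin{lm}\label{plus}
If $\tau_{>0}\cF$ is effaceable on $\cA$, then $R\Delta(X)=0$ for every bounded below $X\in C^\star(\cA)$.
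\end{lm}

\begin{proof}
By (\ref{deligne}) and Lemma \ref{ref}(2), it suffices to find, for each $X\in C^{\geq0}\cap C^\star$, a quasi-isomorphism $X\to Y$ in $K^\star(\cA)$ annihilated by $\Delta$. We construct quasi-isomorphisms $X=Y_0\to Y_1\to\cdots$ in $C^{\geq0}$, together with morphisms
$$u_n:\Delta(X)\to\Delta(\sigma_{\geq n}Y_n)$$
lifting $\Delta(X)\to\Delta(Y_n)$. Put $u_0=Id$.

Given $Y_n$ and $u_n$, use (\ref{delta}) to choose an admissible monomorphism $Y_n^n\to A^n$ annihilated by $\Delta$. Let $E^n$ be its cokernel. Define $Y_{n+1}$ by replacing the terms of $Y_n$ in degrees $n$ and $n+1$ by $A^n$ and the pushout $A^n\sqcup_{Y_n^n}Y_n^{n+1}$. The map $Y_n\to Y_{n+1}$ is a termwise admissible monomorphism with cokernel $Id:E^n\to E^n$, hence a quasi-isomorphism. The composite
$$\sigma_{\geq n}Y_n\to\sigma_{\geq n}Y_{n+1}\to A^n[-n]$$
factors through $Y_n^n[-n]\to A^n[-n]$, so $\Delta$ annihilates it. Therefore the image of $u_n$ in $\Hom(\Delta(X),\Delta(\sigma_{\geq n}Y_{n+1}))$ lifts to $\Delta(\sigma_{\geq n+1}Y_{n+1})$. Let $u_{n+1}$ be such a lift.

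If $\star\in\{b,-\}$, then $\Delta(X)$ is bounded above, while the target of $u_n$ lies in $D^{\geq n-1}$. So $u_n=0$ for large $n$, and we take $Y=Y_n$.

Otherwise let $Y$ be the direct limit of the $Y_n$, which is stationary in each degree. The quotient $Y/X$ is spliced from admissible sequences $E^{n-1}\to Y^n/X^n\to E^n$, with $E^{-1}=0$. So $X\to Y$ is a quasi-isomorphism. The images of the $u_n$ form an element of $\varprojlim\Hom(\Delta(X),\Delta(\sigma_{\geq n}Y))$, whose initial component is $\Delta(X\to Y)$. This limit is $0$ by Lemma \ref{sums}.
\end{proof}

For $\star\in\{b,+\}$ we have proved that $R\Delta=0$. For the other two cases we need the following property of the module $RF(X)\in\bD(\cD)$, which we do not yet know to be representable.

\begin{lm}\label{key}
Let $\star\in\{-,\emptyset\}$ and $X\in C^\star(\cA)$. Let $U_n\in C^{\leq a_n}(\cB)$, where $a_n\to-\infty$, and let $U=\bigoplus U_n$ be the termwise sum. Then the map
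$$\Hom(U,RF(X))\longrightarrow\prod_n\Hom(U_n,RF(X))$$
is bijective. The same holds with $R\Delta(X)$ in place of $RF(X)$. Consequently $\varprojlim\Hom(U_n,R\Delta(X))=0$ for any morphisms $U_n\to U_{n+1}$ in $D(\cB)$.
\end{lm}

\begin{proof}
Let $N\to Y$ be a chain map with $N$ acyclic, and put $N'=\tau_{\leq a_n+3}N$. The complexes $Y_{N'}$ and $Y_N$ coincide in degrees $\leq a_n+1$. Hence $\tau_{\leq a_n}F(Y_{N'})=\tau_{\leq a_n}F(Y_N)$, and
\begin{equation}\label{local}
\Hom(U_n,F(Y_{N'}))=\Hom(U_n,F(Y_N)).
\end{equation}

Let $x_n\in\Hom(U_n,RF(X))$. By (\ref{deligne}) and Lemma \ref{ref}(1), $x_n$ comes from a morphism $U_n\to F(X_{N_n})$, and by (\ref{local}) we may take $N_n\in C^{\leq a_n+3}$. Then $N=\bigoplus N_n$ is finite in each degree, bounded above and acyclic, and it maps to $X$. All the $x_n$ come from morphisms $U_n\to F(X_N)$. By Lemma \ref{sums} these extend to $U$. This proves surjectivity.

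Let an element of the kernel be represented by $x:U\to F(Y)$. The restriction of $x$ to $U_n$ becomes $0$ in some $F(Y_{N_n})$, and by (\ref{local}) we may again take $N_n\in C^{\leq a_n+3}$. With $N=\bigoplus N_n$, all the restrictions become $0$ in $F(Y_N)$. By Lemma \ref{sums} so does $x$. This proves injectivity.

The same bijectivity holds for $\cF(X)\in D(\cB)$ by Lemma \ref{sums}, and in both cases it holds for all shifts. The five lemma, applied to the triangle $RF(X)\to\cF(X)\to R\Delta(X)$, gives it for $R\Delta(X)$. The last assertion follows because $1-\mathrm{shift}$ is an automorphism of $U$.
\end{proof}

\begin{lm}\label{minus}
Let $\star\in\{-,\emptyset\}$, and let $\tau_{>0}\cF$ be effaceable on $\cA$. Assume that either
\begin{enumerate}
\item[(a)] $\cF$ is right bounded, or
\item[(b)] $\star=\emptyset$ and $\tau_{>0}\cF$ is effaceable on $D^{\leq0}(\cA)$.
\end{enumerate}
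Then $R\Delta=0$.
\end{lm}

\begin{proof}
Let $X\in C^\star(\cA)$ and $X_0=\sigma_{\leq0}X$. We construct chain maps $f_n:X_n\to X_{n+1}$, with $X_n\in C^{\leq-n}$, such that $R\Delta(f_n)$ is invertible and $\Delta(f_n)$ factors as
$$\Delta(X_n)\stackrel{\alpha_n}{\longrightarrow}U_n\stackrel{\beta_n}{\longrightarrow}\Delta(X_{n+1}),\qquad U_n\in D^{\leq a_n}(\cB),\quad a_n\to-\infty.$$
By Lemma \ref{plus}, $R\Delta$ inverts every morphism whose cone lies in $D^+(\cA)$.

In case (a) the functor $\Delta$ is right bounded, and we take $X_n=\sigma_{\leq-n}X$ and $U_n=\Delta(X_n)$.

In case (b), suppose that $X_n$ is given. The hypothesis, shifted by $n$, gives a morphism $X_n\to Y$ annihilated by $\tau_{>-n}\cF$, whose cone lies in $\cA[n]$. Replacing $Y$ by a quasi-isomorphic complex, we may assume that it is a chain map. Put $X_{n+1}=\sigma_{<-n}Y$ and let $f_n$ be the composite $X_n\to Y\to X_{n+1}$. Its cone lies in $D^+(\cA)$. By (\ref{delta}) we have $\tau_{>-n}\Delta(f_n)=0$, so $\Delta(f_n)$ factors through $U_n=\tau_{\leq-n}\Delta(X_{n+1})$.

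In either case all the $R\Delta(X_n)$ are identified with $V=R\Delta(X)$. The units of adjunction give morphisms $w_n:\Delta(X_n)\to V$ with $w_n=w_{n+1}\beta_n\alpha_n$. The morphisms $w_{n+1}\beta_n:U_n\to V$ are compatible with the transition maps $\alpha_{n+1}\beta_n:U_n\to U_{n+1}$. They vanish by Lemma \ref{key}, and so $w_0=0$. The unit $\Delta(X)\to R\Delta(X)$ factors through $w_0$, so it is $0$ too. By (\ref{deligne}) with $U=\Delta(X)$, this is exactly condition (\ref{crit}).
\end{proof}

Suppose now that $\cF$ has property (E). Then $\tau_{>0}\cF$ is effaceable on $\cA$. If $\star=-$, then $\cF$ is right bounded by Lemma \ref{bdd}. Thus Lemmas \ref{plus} and \ref{minus} give $R\Delta=0$ for every $\star$, that is, $RF\simeq\cF$. For $\cG\in\cT$, adjunction gives $\Hom_\cT(\cF,\cG[i])=\Hom(F,\cG[i])$. So part (2) of the theorem follows from (\ref{adj}), and it implies the uniqueness in part (1).

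It remains to prove the converse. Let $F$ be left exact, and let $\eta:F\to\cF$ satisfy (\ref{crit}). For $X\in C^{\geq0}\cap C^\star$, we may choose $s:X\to Y$ in (\ref{crit}) with $Y\in C^{\geq0}$, by Lemma \ref{ref}(2). As $\cF(s)$ is invertible and $\Delta(s)=0$, the map $\cF(Y)\to\Delta(Y)$ is $0$. So $\cF(X)\simeq\cF(Y)$ is a direct summand of $F(Y)\in D^{\geq0}(\cB)$, and $\cF$ is left $t$-exact.

For $A\in\cA$, the quasi-isomorphisms $A\to Y'$ of Lemma \ref{ref}(2) are resolutions, so $H^0F(Y')=F(A)$ by left exactness. Formula (\ref{deligne}) with $U\in\cB$ shows that $\eta$ identifies $F$ with $H^0\cF$. In particular (\ref{delta}) holds.

Finally, let $X\in C^{\leq0}\cap C^\star$. By (\ref{crit}) and Lemma \ref{ref}(1), there is a quasi-isomorphism $X\to X_N$ annihilated by $\Delta$. The composite $X\to X_N\to\sigma_{\leq0}X_N$ is termwise split injective. Its cokernel $\cdots\to N^0\to N^1$, with $N^1$ in degree $0$, is isomorphic in $D(\cA)$ to $Z^2\in\cA$. So this composite is an enlargement. It is annihilated by $\Delta$, and hence by $\tau_{>0}\cF$, by (\ref{delta}). Thus $\cF$ has property (E), and Theorem \ref{main} is proved.

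\medskip
{\bf Proof of theorem \ref{coh}.} Clearly (E) implies (P). Assume (P), and put $\Phi=\tau_{>0}\cF$. We first show that for $X\in\cA_\star$ and $n\geq1$ there is an enlargement $X\to X_n$ such that
\begin{equation}\label{ghost}
\text{the composite }\ \tau_{\leq n}\Phi(X)\to\Phi(X)\to\Phi(X_n)\ \text{ is }0.
\end{equation}
If an enlargement $X\to X'$ is annihilated by $H^n\cF$, then $\tau_{\leq n}\Phi(X)\to\Phi(X')$ factors through $\tau_{\leq n-1}\Phi(X')$. Next efface $H^{n-1}\cF(X')$, and so on. After $n$ steps the map factors through $\tau_{\leq0}\Phi=0$, which proves (\ref{ghost}).

In case (1) the object $\Phi(X)$ is bounded, and (\ref{ghost}) with $n$ large gives (E).

In case (2), termwise countable sums are coproducts in $D(\cA)$ and $D(\cB)$ (\cite{bn}, \S1). Write $X_n$ as the cone of a morphism $A_n[-1]\to X$ with $A_n\in\cA$, and let $X'$ be the cone of $(\bigoplus A_n)[-1]\to X$. The enlargement $X\to X'$ factors through every $X_n$. By (\ref{ghost}), $\Phi(X)\to\Phi(X')$ annihilates every morphism from a bounded object to $\Phi(X)$. Choose an enlargement $X'\to X''$ with the same property. There is a distinguished triangle
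$$\bigoplus_n\tau_{\leq n}\Phi(X)\xrightarrow{1-\mathrm{shift}}\bigoplus_n\tau_{\leq n}\Phi(X)\longrightarrow\Phi(X)\longrightarrow\bigoplus_n(\tau_{\leq n}\Phi(X))[1],$$
as one checks on cohomology. The morphism $\Phi(X)\to\Phi(X')$ factors through the last term, which is a coproduct of bounded objects. Hence $\Phi(X)\to\Phi(X'')$ is $0$.

In case (3), every $X\in\cA_\star$ has an enlargement $X'$ with $\Hom(A[-1],X')=0$ for all $A\in\cA$. For $\star=+$ take an injective object. For $\star=\emptyset$ take a K-injective resolution $I$ of $X$ with injective terms (\cite{st}, Tag 079P), and put $X'=\sigma_{\leq0}I$. This complex is K-injective because $I$ and $\sigma_{>0}I$ are, which gives the required vanishing; and the cone of $I\to X'$ is isomorphic to $Z^1(I)\in\cA$. Every enlargement of $X'$ splits. So (P) forces $\Phi(X')=0$.

For the last assertion, Lemma \ref{bdd} shows that $\cF$ is left $t$-exact and right bounded. The proof of (\ref{ghost}) applies to objects of $\cA$, on which $\Phi$ has bounded values. So $\Phi$ is effaceable on $\cA$. By Lemma \ref{minus}(a), $\cF$ is the derived functor of $H^0\cF$, and it has property (E) by Theorem \ref{main}.

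\medskip
{\bf Proof of theorem \ref{counter}.} An object $V$ of $\cA$ consists of a finite-dimensional vector space $\omega(V)$ and, for each $n\geq1$, a complex of finite-dimensional spaces
$$V_n=(V_n^0\to V_n^1\to\cdots\to V_n^n),\qquad V_n^n=\omega(V).$$
We require that $V_n=\omega(V)[-n]$ for all but finitely many $n$. Morphisms are families of chain maps which agree on $\omega$. Thus $\cA$ is the category of finite-dimensional representations, with radical square zero, of a star-shaped quiver with one arm of each length.

Let $S$ be the simple object with $\omega(S)=k$, and $S_n$ the simple object concentrated in the space $V_n^0$. For $0\leq j<n$, let $P_{n,j}$ be the two-dimensional object in which $V_n^j\to V_n^{j+1}$ is $Id_k$. Then $\Hom(S,V)=\omega(V)$ and $\Hom(P_{n,j},V)=V_n^j$. The projective resolution
$$0\to S\to P_{n,n-1}\to\cdots\to P_{n,0}\to S_n\to0$$
shows that $\Ext^i(S_n,V)=H^i(V_n)$. Let $\xi_n$ be a generator of $\Ext^n(S_n,S)=k$. For a given $V$ and large $n$ we have $\Ext^n(S_n,V)=\omega(V)$. Therefore
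\begin{equation}\label{nomono}
\text{a monomorphism }S\to V\text{ annihilates only finitely many of the }\xi_n.
\end{equation}

Define two exact functors $\cA\to C^{\geq0}(\cA)$ by
$$\cG_1(V)=\omega(V)\otimes S,\qquad\cG_2(V)=\bigoplus_{n\geq1}V_n\otimes S_n.$$
The sum is finite in each degree. Taking total complexes, we obtain DG endofunctors of $C^+_{dg}(\cA)$ which preserve $C^{\geq0}$ and acyclicity. So we get left $t$-exact quasi-functors $\cG_1,\cG_2:D^+_{dg}(\cA)\to D^+_{dg}(\cA)$. Both have property (P). Indeed,
$$H^i\cG_2(V)=\bigoplus_n\Ext^i(S_n,V)\otimes S_n$$
has finite length, and for $i>0$ any finite set of classes in the groups $\Ext^i(S_n,V)$ is annihilated by a monomorphism.

Suppose that $F_2=H^0\cG_2$ had a right derived DG quasi-functor. It would have property (E) by Theorem \ref{main}, and by Grothendieck's theorem its $\delta$-functor would be $H^*\cG_2$. A single monomorphism $S\to V$ would then be annihilated by all the $H^i\cG_2$, $i>0$, contrary to (\ref{nomono}). This proves (1). The same argument applies to $V\mapsto\bigoplus_nV_n$, with target $Mod(k)$.

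For (2), put $U=\bigoplus_{n\geq1}S_n[-n]$. We claim that
\begin{equation}\label{nomap}
\text{no morphism }U\to S\text{ in }D(\cA)\text{ restricts to }\xi_n\text{ on every summand.}
\end{equation}
Such a morphism would be represented by a chain map $U\to Y$, where $Y\in C^{\geq0}$ is a resolution of $S$. Its composite with the projection $Y\to Y^0$ is $0$, because $U^0=0$. So $S\to Y^0$ would annihilate all the $\xi_n$, contrary to (\ref{nomono}).

We now work in $\cT(\cA)$, with $\cB=\cA$. The top terms of the complexes $V_n$ form a subfunctor $\omega\otimes U$ of $\cG_2$. The quotient is $Q=\bigoplus_nQ_n$, where $Q_n(V)=\sigma_{<n}V_n\otimes S_n$. We get a distinguished triangle
$$\omega\otimes U\longrightarrow\cG_2\stackrel{p}{\longrightarrow}Q\stackrel{\delta}{\longrightarrow}\omega\otimes U[1].$$
It contains as direct summands the analogous triangles for each $n$, with connecting maps $\delta_n:Q_n\to\omega\otimes S_n[1-n]$. For each $V$, almost all the $Q_n(V)$ are $0$. Hence $Q$ is the coproduct of the $Q_n$ in $\bM(\cA)$, and there is a morphism $\epsilon:Q\to\cG_1[1]$ with components $(\omega\otimes\xi_n)[1]\circ\delta_n$. Put $\theta=\epsilon p:\cG_2\to\cG_1[1]$.

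We have $\theta\neq0$. Otherwise $\epsilon=\phi[1]\circ\delta$ for some $\phi:\omega\otimes U\to\omega\otimes S$. On $V=P_{n,n-1}$ the map $\delta_n$ is invertible, so $\phi_V:U\to S$ restricts to $\xi_n$ on $S_n[-n]$. The inclusion $S\to P_{n,n-1}$ induces an isomorphism on $\omega$, so $\phi_V=\phi_S$. As $n$ is arbitrary, $\phi_S$ contradicts (\ref{nomap}).

On the other hand, the composite of $\theta$ with the inclusion $F_2\to\cG_2$ is $0$. Indeed, $F_2$ is the coproduct in $\bM(\cA)$ of the functors $V\mapsto H^0(V_n)\otimes S_n$, again because the sum is finite on each object. The map from the $n$-th of them to $Q_n$ factors through $V_n\otimes S_n$, and so it is annihilated by $\delta_n$.

By Lemma \ref{res}, $\theta$ extends to a morphism in $\cT(D^+_{dg}(\cA),D^+_{dg}(\cA))$. Complete it to a distinguished triangle
$$\cG_1\longrightarrow\cG\stackrel{q}{\longrightarrow}\cG_2\stackrel{\theta}{\longrightarrow}\cG_1[1].$$
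Then $\cG$ is left $t$-exact, and $H^i\cG=H^i\cG_2$ on $\cA$ for $i>0$. So $\cG$ has property (P). The sequence $0\to H^0\cG_1\to H^0\cG\to F_2\to0$ splits, because $F_2\to\cG_2|_\cA$ lifts to $\cG|_\cA$. Thus $\cG$ and $\cG_1\oplus\cG_2$ have isomorphic $H^0$.

Suppose that there is an isomorphism $\cG_1\oplus\cG_2\simeq\cG$, and let $\psi$ be the composite $\cG_2\to\cG\stackrel{q}{\to}\cG_2$. The object $H^0\cG_1(V)$ is a sum of copies of $S$, while $F_2(V)$ is a sum of copies of the $S_n$. So the isomorphism carries the summand $H^0\cG_1(V)$ onto the kernel of $H^0q$, and $H^0\psi$ is invertible on $\cA$. By Grothendieck's theorem all the $H^i\psi$ are invertible on $\cA$. Hence $\psi$ is invertible in $\cT(\cA)$. Since $\theta\psi=0$, we get $\theta=0$, a contradiction. Theorem \ref{counter} is proved.

\begin{thebibliography}{BCKW}

\bibitem[BN]{bn} M. B\"okstedt, A. Neeman, {\it Homotopy limits in triangulated categories,} Compositio Math. 86 (1993), 209--234.

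\bibitem[B]{bu} T. B\"uhler, {\it Exact categories,} Expo. Math. 28 (2010), 1--69.

\bibitem[BCKW]{bckw} U. Bunke, D.-C. Cisinski, D. Kasprowski, C. Winges, {\it Controlled objects in left-exact $\infty$-categories and the Novikov conjecture,} arXiv:1911.02338.

\bibitem[CNS]{cns} A. Canonaco, A. Neeman, P. Stellari, {\it Uniqueness of enhancements for derived and geometric categories,} arXiv:2101.04404.

\bibitem[CY]{cy} X.-W. Chen, Y. Ye, {\it The D-standard and K-standard categories,} Adv. Math. 333 (2018), 159--193.

\bibitem[Dri]{dri} V. Drinfeld, {\it DG quotients of DG categories,} J. Algebra 272 (2004), 643--691. Section numbers refer to arXiv:math/0210114.

\bibitem[Ge1]{ge1} F. Genovese, {\it The uniqueness problem of dg-lifts and Fourier--Mukai kernels,} arXiv:1510.03759.

\bibitem[Ge2]{ge2} F. Genovese, {\it Uniqueness of dg-lifts via restriction to injective objects,} arXiv:2211.08550.

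\bibitem[G]{g} A. Grothendieck, {\it Sur quelques points d'alg\`ebre homologique,} T\^ohoku Math. J. (2) 9 (1957), 119--221.

\bibitem[HXZ]{hxz} W. Hu, C. Xi, J. Zhang, {\it Rickard's question on standard derived equivalences,} arXiv:2608.09062.

\bibitem[Kl]{kl} J. Klemenc, {\it The stable hull of an exact $\infty$-category,} Homology Homotopy Appl. 24 (2022), no. 2, 195--220.

\bibitem[L]{l} J. Lurie, {\it Higher Algebra,} 2017.

\bibitem[N]{n} A. Neeman, {\it The derived category of an exact category,} J. Algebra 135 (1990), 388--394.

\bibitem[OS]{os} S. Oppermann, J. \v S\v tov\'\i\v cek, {\it Generating the bounded derived category and perfect ghosts,} arXiv:1006.3568.

\bibitem[St]{st} The Stacks Project Authors, {\it The Stacks Project.}

\bibitem[S]{s} G. Stefanich, {\it Derived $\infty$-categories as exact completions,} arXiv:2310.12925.

\bibitem[T]{t} B. To\"en, {\it The homotopy theory of dg-categories and derived Morita theory,} Invent. Math. 167 (2007), 615--667.

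\bibitem[V]{v} V. Vologodsky, {\it On the derived DG functors,} arXiv:1004.1918.

\end{thebibliography}

\end{document}
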